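# Sharp Stability Thresholds for Traveling Waves of the Nonlinear Helmholtz Equation with Non-Kerr Effects

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nonlinear Helmholtz equation with self steepening and self frequency shift is studied for arbitrary non-Kerr coefficients $a_3$ and $a_4$. Its real envelope traveling waves require $3a_3+2a_4=0$, and their robustness has been supported only by simulation. Here this restriction is dropped and stability is treated analytically. In the hyperbolic regime, each bright solitary wave is assigned an explicit $2\times2$ determinant. A positive determinant implies nonlinear orbital instability for all coefficients. A negative determinant implies orbital stability when $a_3+a_4=0$. For weak non-Kerr terms of any ratio, where the equation is generally not Hamiltonian, the determinant gives the exact boundary of spectral stability. This converse cannot hold in general: near the edge of their existence region, real envelope solitons have a negative determinant and arbitrarily many unstable eigenvalues. In the elliptic regime, every bounded traveling wave is destroyed over arbitrarily short distances by suitable arbitrarily small smooth perturbations.

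> The phase portrait of a reduced system shows which traveling waves exist, but not which of them persist under propagation. This study addresses persistence in the full nonparaxial equation. Self steepening and self frequency shift move the stability threshold in a computable way, and strong self steepening creates an instability that the threshold does not detect.

## 1. Introduction

The nonlinear Schrödinger equation rests on the slowly varying envelope approximation [1]. Keeping the second derivative in the propagation coordinate leads to nonlinear Helmholtz (NLH) models, whose Kerr solitons have been studied for beams [2] and pulses [3]. Short pulses are also subject to self steepening (SS) and self frequency shift (SFS). Together these effects give

$$
i\psi_x+\frac{a_1}{2}\psi_{tt}+a_2|\psi|^2\psi+i\big[a_3(|\psi|^2\psi)_t+a_4\psi(|\psi|^2)_t\big]+a_5\psi_{xx}=0. \tag{1}
$$

Saha, Das, Das and Ray [4] classified the real envelope traveling waves of Eq. (1) under the compatibility condition $3a_3+2a_4=0$. They reported numerical robustness of three branches under noise. Chirped waves, which avoid this condition, are known for the paraxial equation [5] and for coupled Helmholtz equations [6].

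Rigorous stability results are available in two limits. For $a_3=a_4=0$ and $a_1a_5<0$, Eq. (1) is the cubic Klein–Gordon equation. Its solitons are stable exactly when their normalized frequency satisfies $\omega^2>1/2$ [7–9], and their linear spectrum has been explored numerically [10]. For $a_5=0$, a gauge transformation gives a Hamiltonian derivative Schrödinger equation, treated in [11–13] in the absence of the Kerr term.

Neither theory covers Eq. (1). That gauge transformation is not available when $a_5\ne0$, and the nonlinearity is a gradient only if $a_3+a_4=0$. In particular, it is not a gradient on the compatibility manifold of [4] unless $a_3=a_4=0$. We know of no earlier stability theorem for Eq. (1) with both nonparaxial and non-Kerr terms present.

The main contribution of this work is an explicit stability index for all coefficients, with proofs of where it is sharp and where it fails. Several methods are borrowed. The chirp substitution is that of [5, 6], the sign argument follows Pego and Weinstein [14], and the Lyapunov argument follows [8]. The passage from linear to nonlinear instability adapts [15]. Semiclassical traces and determinants were used to study non-self-adjoint spectra in [16]. The elliptic result is a nonlinear form of Hadamard's instability, in the spirit of [17].

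Section 2 derives the traveling waves, and Sec. 3 constructs the index. Section 4 classifies stability in the hyperbolic regime, and Sec. 5 treats the elliptic regime. Section 6 concludes. Three appendices contain the longer arguments.

## 2. Traveling wave reduction without compatibility conditions

### 2.1. Reduced Hamiltonian system

Assume $a_1a_5\neq0$, and put $\varsigma=\operatorname{sgn}(a_1a_5)$ and $\ell=\sqrt{2|a_1a_5|}$. The substitution $\psi=e^{-ix/(2a_5)}u(X,T)$, with $X=x/(2|a_5|)$ and $T=t/\ell$, gives

$$
u_{XX}+\varsigma u_{TT}+u-g|u|^2u+ib|u|^2u_T+\tfrac i2(c-b)\,u(|u|^2)_T=0, \tag{2}
$$

$$
g=-4a_2a_5,\qquad b=4a_5a_3/\ell,\qquad c=4a_5(3a_3+2a_4)/\ell .
$$

The compatibility manifold of [4] is $c=0$. The Hamiltonian case $a_3+a_4=0$ is $b=c$.

A traveling wave is a solution $u=e^{i(\kappa_1X+\kappa_2T)}U(n_1X+n_2T)$ with complex $U$ and $d=n_1^2+\varsigma n_2^2\ne0$. Absorbing a linear phase into $U$, we may assume $n_1\kappa_1+\varsigma n_2\kappa_2=0$. With $\rho=|U|^2$,

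$$
dU''+(1-\kappa_1^2-\varsigma\kappa_2^2)U-(g+b\kappa_2)\rho U+in_2\big[b\rho U'+\tfrac12(c-b)\rho'U\big]=0 .
$$

Set $U=We^{i\vartheta}$ with $\vartheta'=-n_2c\rho/(4d)$. The imaginary part of $\bar U$ times the equation shows that $J=\operatorname{Im}(\bar WW')$ is constant. Since $\rho W'-\rho'W/2=iJW$, the equation is equivalent to

$$
W''=\alpha W+\beta|W|^2W+\gamma|W|^4W, \tag{3}
$$

$$
\alpha=\frac{\kappa_1^2+\varsigma\kappa_2^2-1+n_2(b-c/2)J}{d},\qquad \beta=\frac{g+b\kappa_2}{d},\qquad \gamma=-\frac{n_2^2c(4b-c)}{16d^2}.
$$

The Duffing equation of [4] is the case $c=J=0$. The energy $|W'|^2-\alpha\rho-\beta\rho^2/2-\gamma\rho^3/3$ is conserved, so a bounded traveling wave has bounded derivatives of all orders.

### 2.2. Solitary waves in the hyperbolic regime

Let $\varsigma=-1$. By a solitary wave we mean a nonzero, exponentially localized traveling wave. It has $J=0$ and $\alpha>0$, and $W$ is real up to a constant phase. If $d>0$, then $\kappa_1^2\le\kappa_2^2$ and $\alpha<0$. We may therefore normalize $d=-1$.

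Write $C=\cosh\eta$, $S=\sinh\eta$, $v=S/C$, $\tau=CX-ST$ and $y=CT-SX$. Up to translation and phase, the solitary waves are

$$
u=r(y)e^{i(\omega\tau+\vartheta(y))},\qquad \vartheta'=\tfrac14cC\rho,\qquad r''=m^2r-G_3r^3-G_5r^5, \tag{4}
$$

where $|\omega|<1$ and

$$
m=\sqrt{1-\omega^2},\qquad G_3=g-bS\omega,\qquad G_5=\tfrac1{16}C^2c(4b-c).
$$

Integration gives

$$
\rho=r^2=\frac{4m^2}{G_3+\sqrt\Delta\cosh 2my},\qquad \Delta=G_3^2+\tfrac{16}3m^2G_5 .
$$

The wave exists exactly when $\Delta>0$ and $G_3+\sqrt\Delta>0$.

For $\varsigma=-1$, Eq. (2) is locally well posed for $(u,u_X)\in H^1\times L^2$, because its nonlinearity is a smooth map from $H^1$ to $L^2$. A solitary wave is *orbitally stable* if all solutions starting sufficiently close to it in this space remain, for all $X\ge0$, as close as prescribed to the set of its translates and phase rotations.

## 3. Linearized dynamics and the stability index

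### 3.1. The eigenvalue problem

For $u=Re^{i\theta}$, with $\partial_T=C\partial_y-S\partial_\tau$, Eq. (2) reads

$$
R_{\tau\tau}-R_{yy}+R(1-\theta_\tau^2+\theta_y^2)-gR^3-bR^3\partial_T\theta=0,
$$

$$
(R^2\theta_\tau)_\tau-(R^2\theta_y)_y+\tfrac c4\partial_TR^4=0 .
$$

Perturb $R$ by $e^{\lambda\tau}p(y)$ and $\theta$ by $e^{\lambda\tau}q(y)/r$. Linearization gives $P(\lambda)z=0$ for $z=(p,q)$, where $P(\lambda)=\lambda^2+\lambda P_1+P_0$ and

$$
P_0z=\begin{pmatrix}Lp+h_1Z\\ A^*Z\end{pmatrix},\qquad Z=Aq+h_2p,\qquad
P_1z=\begin{pmatrix}-(2\omega-bS\rho)q\\ (2\omega-cS\rho)p\end{pmatrix}. \tag{5}
$$

Here $A^*$ is the adjoint of $A$, and

$$
A=\partial_y-\frac{r'}r,\quad L=-\partial_y^2+m^2-3G_3\rho-5G_5\rho^2,\quad h_1=\Big(\frac c2-b\Big)C\rho,\quad h_2=-\frac c2C\rho .
$$

Since $Lr'=0$ and $r'$ has one zero, $L$ has exactly one negative eigenvalue and is invertible on even functions.

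We call $\lambda$ an eigenvalue if $P(\lambda)$ has a kernel in $H^2$. The wave is *spectrally stable* if no eigenvalue has positive real part. The map $\mathcal R(p,q)(y)=(p(-y),-q(-y))$ satisfies $\mathcal RP(\lambda)\mathcal R=P(-\lambda)$, and the coefficients are real. The eigenvalues are thus symmetric about both axes.

Let $P_\infty(\lambda)$ be the constant coefficient limit of $P(\lambda)$ as $|y|\to\infty$. In the variables $w_\pm=p\pm iq$ it equals $-\partial_y^2+k_\pm^2$, where

$$
k_\pm^2=1+(\lambda\pm i\omega)^2 .
$$

It is invertible off the rays $\{i\nu:|\nu|\ge1-|\omega|\}$, and there $PP_\infty^{-1}-I$ is Hilbert–Schmidt. The regularized determinant [18]

$$
D(\lambda)=\det\nolimits_2\big(P(\lambda)P_\infty(\lambda)^{-1}\big)
$$

is analytic off these rays and continuous in the parameters. Its zeros are the eigenvalues, with their algebraic multiplicities. It is real for real $\lambda$. It tends to $1$ as $\lambda\to+\infty$, since the Hilbert–Schmidt norm is then $O(\lambda^{-1/2})$.

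The physical evolution variable is $X$, and $\tau=X/C-vy$. In the coordinates $(X,y)$ the linearized equation is $\hat P(C\partial_X)z=0$, with

$$
\hat P(\lambda)=e^{-\lambda vy}P(\lambda)e^{\lambda vy}=P_0+\lambda\hat P_1+\lambda^2/C^2,\qquad \hat P_1=P_1+v[P_0,y]. \tag{6}
$$

For $\operatorname{Re}\lambda>0$ we have $\operatorname{Re}k_\pm\ge\operatorname{Re}\lambda>|v|\operatorname{Re}\lambda$. The weight $e^{\lambda vy}$ therefore does not affect decay, and $P$ and $\hat P$ have the same unstable eigenvalues.

**Lemma 1.** *A solitary wave with an eigenvalue of positive real part is orbitally unstable.*

The proof is in Appendix A.

### 3.2. Construction of the index

If $P_0z=0$, then $A^*Z=0$. This forces $Z=0$, and then $Lp=0$. The adjoint $P_0^*$ is obtained by exchanging $h_1$ and $h_2$. The kernels of $P_0$ and $P_0^*$ are therefore spanned, respectively, by

$$
\varphi_1=(0,r),\quad \varphi_2=\big(r',\tfrac14cCr^3\big)\qquad\text{and}\qquad \tilde\varphi_1=(0,r),\quad \tilde\varphi_2=\big(r',\tfrac14(2b-c)Cr^3\big).
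$$

The map $\mathcal R$ sends each of these vectors to its negative, so $\langle\tilde\varphi_i,P_1\varphi_j\rangle=0$. We can thus solve $P_0z_j=-P_1\varphi_j$ and define

$$
\mathcal M_{ij}=\langle\tilde\varphi_i,\varphi_j+P_1z_j\rangle .
$$

To evaluate this matrix, put $Z_1=\tilde Z_1=0$ and

$$
\begin{aligned}
Z_2&=\omega r-\tfrac14cSr^3, & \tilde Z_2&=\omega r-\tfrac14bSr^3,\\
f_1&=2\omega r-bSr^3, & \tilde f_1&=2\omega r-cSr^3,\\
f_2&=C\big[b\omega r^3-\tfrac18c(4b-c)Sr^5\big], & \tilde f_2&=C\big[b\omega r^3-\tfrac18c(5b-2c)Sr^5\big].
\end{aligned}
$$

The second row of the equation for $z_j$ gives $Z=Z_j$, and the first row then gives $Lp=f_j$. Moreover, $A^*\tilde Z_2=-(2\omega-bS\rho)r'$ yields $\langle\tilde\varphi_i,P_1z\rangle=\langle\tilde Z_i,Z\rangle+\langle\tilde f_i,p\rangle$ for every $z$. Hence

$$
\boxed{\ \mathcal M_{ij}=\langle\tilde\varphi_i,\varphi_j\rangle+\langle\tilde Z_i,Z_j\rangle+\langle\tilde f_i,L^{-1}f_j\rangle\ } \tag{7}
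$$

The *stability index* is $\det\mathcal M$. It is an elementary function of the parameters. Indeed, the moments

$$
I_j=\int\rho^j\,dy=\int_0^{\rho(0)}\frac{\rho^{j-1}\,d\rho}{\sqrt{m^2-G_3\rho/2-G_5\rho^2/3}}
$$

are elementary, and $\|r'\|^2=m^2I_1-G_3I_2/2-G_5I_3/3$. Differentiating Eq. (4) with respect to its coefficients gives

$$
\langle r^{2i-1},L^{-1}r^{2j-1}\rangle=\frac{\partial_jI_i}{2i},\qquad (\partial_1,\partial_2,\partial_3)=(-\partial_{m^2},\partial_{G_3},\partial_{G_5}).
$$

The index controls the eigenvalues near the origin. Let $\Phi$ and $\tilde\Phi$ have columns $\varphi_j$ and $\tilde\varphi_j$, and put $\Pi=\tilde\Phi\Phi^*$. Then $P_0+\Pi$ is invertible, with

$$
(P_0+\Pi)^{-1}\tilde\Phi=\Phi(\Phi^*\Phi)^{-1},\qquad \Phi^*(P_0+\Pi)^{-1}=(\tilde\Phi^*\tilde\Phi)^{-1}\tilde\Phi^* .
$$

Expanding the resolvent to second order in $\lambda$ gives

$$
\delta(\lambda):=\det\big(I-\Phi^*(P(\lambda)+\Pi)^{-1}\tilde\Phi\big)=\frac{\lambda^4\det\mathcal M}{\det(\Phi^*\Phi)\det(\tilde\Phi^*\tilde\Phi)}+O(\lambda^6). \tag{8}
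$$

The symmetry $\mathcal R$ makes $\delta$ even. By the product rule for $\det_2$,

$$
D(\lambda)=e^{\mathcal E(\lambda)}\,\delta(\lambda)\,\det\nolimits_2\big((P(\lambda)+\Pi)P_\infty(\lambda)^{-1}\big) \tag{9}
$$

near zero, where $\mathcal E$ is analytic and is real for real $\lambda$.

### 3.3. Closed form on the compatibility manifold

For $c=0$ we have $\rho=2m^2G_3^{-1}\operatorname{sech}^2my$. Then $I_1=4m/G_3$, $I_2=4m^2I_1/(3G_3)$, $\|r'\|^2=m^2I_1/3$, $L^{-1}r^3=-r/(2G_3)$ and $\langle r,L^{-1}r\rangle=-I_1/(4m^2)$. With $\epsilon=b/G_3$ and $\chi=\epsilon S\omega$, Eq. (7) becomes

$$
\frac{\mathcal M}{I_1}=\begin{pmatrix}1+\chi-\omega^2/m^2&-C\epsilon\omega^2\\[2pt] C\epsilon\big[\tfrac23m^2(1+\chi)-\omega^2\big]&\tfrac13m^2(1-\chi)+\omega^2-\tfrac23C^2\epsilon^2\omega^2m^2\end{pmatrix}.
$$

Using $C^2\epsilon^2\omega^2=\epsilon^2\omega^2+\chi^2$, we obtain

$$
\frac{3\det\mathcal M}{I_1^2}=\frac{1-4\omega^6}{1-\omega^2}-(2\omega^2-\chi)^2-\epsilon^2\omega^4 . \tag{10}
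$$

For the bright branch $\psi=V(x-\mu t)e^{i(-\kappa x+\sigma t)}$ of [4], the parameters are

$$
\omega^2=(1-2a_5\kappa)^2+2a_1a_5\sigma^2,\qquad \chi=\frac{a_3\sigma}{a_2-a_3\sigma},\qquad \epsilon^2=\frac{a_3^2}{2|a_1a_5|(a_2-a_3\sigma)^2}.
$$

For $b=0$, the right side of Eq. (10) is $(1-4\omega^4)/(1-\omega^2)$. This recovers the Kerr threshold $\omega^2=1/2$.

## 4. Stability classification in the hyperbolic regime

### 4.1. Case 1: arbitrary non-Kerr coefficients

**Theorem 1.** *For any $g,b,c$, a solitary wave with $\det\mathcal M>0$ has a positive eigenvalue and is orbitally unstable.*

*Proof.* We first determine the sign of the last factor of Eq. (9) at $\lambda=0$. Keep $L$ and $A$ fixed. Multiply $h_1$, $h_2$ and the second components of $\varphi_2,\tilde\varphi_2$ by a common factor that decreases from $1$ to $0$. The kernels keep the form found above, so $P_0+\Pi$ stays invertible and the sign does not change.

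At the end of this deformation, the operator is $\operatorname{diag}(L,A^*A)+\Phi\Phi^*$. It is self-adjoint with exactly one negative eigenvalue, while $P_\infty(0)$ is positive. The determinant is therefore negative.

Equations (8) and (9) now give $D(\lambda)<0$ for small $\lambda>0$. Since $D(+\infty)=1$, there is a positive zero, and Lemma 1 applies. ∎

### 4.2. Case 2: $a_3+a_4=0$

**Theorem 2.** *Let $b=c$, of any size. A solitary wave with $\det\mathcal M<0$ is orbitally stable.*

*Proof.* The flow conserves

$$
E=\int\Big(\tfrac12|u_X|^2+\tfrac12|u_T|^2+\tfrac12|u|^2-\tfrac g4|u|^4-\tfrac b4|u|^2\operatorname{Im}\bar uu_T\Big)dT,
$$

together with $Q_1=\operatorname{Im}\int\bar uu_X\,dT$ and $Q_2=\operatorname{Re}\int\bar u_Tu_X\,dT$. With $\Omega=\omega/C$, the wave is a critical point of $\mathcal S=E-\Omega Q_1+vQ_2$.

Let $z$ and $\zeta$ be the perturbations of $u$ and of $u_X-i\Omega u+vu_T$, with the phase of the wave removed. Completing the square in $u_X$ shows that the Hessian of $\mathcal S$ is $C^{-1}\mathcal H$, where $\mathcal H=\operatorname{diag}(P_0,I)$. Since $h_1=h_2$,

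$$
\langle\mathcal H(z,\zeta),(z,\zeta)\rangle=\langle Lp,p\rangle+\|Z\|^2+\|\zeta\|^2 .
$$

Thus $\mathcal H$ has at most one negative direction. Its essential spectrum is positive, and its kernel is the tangent plane of the orbit.

The linearized flow is $z_X=\zeta$, $\zeta_X=-C\hat P_1\zeta-P_0z$, with $\hat P_1$ skew. The differentials of $Q_1$ and $Q_2$ are conserved by this flow, and their $\zeta$-components span $\ker P_0$. They therefore span the same space as $\mathbf c_j=(-C\hat P_1\varphi_j,\varphi_j)$, $j=1,2$.

Put $\hat z_j=z_j-vy\varphi_j$. By Eq. (6),

$$
\hat P(\lambda)\,e^{-\lambda vy}(\varphi_j+\lambda z_j)=\lambda^2(\varphi_j+P_1z_j)+O(\lambda^3).
$$

The first order terms give $P_0\hat z_j=-\hat P_1\varphi_j$. The second order terms give $\langle\varphi_i,\hat P_1\hat z_j+\varphi_j/C^2\rangle=\mathcal M_{ij}$. Hence the vectors $\mathbf y_j=(C\hat z_j,\varphi_j)$ satisfy

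$$
\mathcal H\mathbf y_j=\mathbf c_j,\qquad \langle\mathcal H\mathbf y_i,\mathbf y_j\rangle=C^2\mathcal M_{ij}.
$$

If $\det\mathcal M<0$, some combination $\mathbf y$ of $\mathbf y_1,\mathbf y_2$ is a negative direction of $\mathcal H$. Every vector orthogonal to $\mathbf c_1,\mathbf c_2$ is $\mathcal H$-orthogonal to $\mathbf y$. On these vectors, $\mathcal H$ is therefore coercive modulo its kernel.

Let $Q_j^0$ be the values of $Q_j$ on the wave. For large $K$, the conserved functional $\mathcal S+K\sum_j(Q_j-Q_j^0)^2$ has a coercive Hessian transverse to the orbit. It is invariant under translation and phase rotation, so it controls the squared distance to the orbit nearby. This proves stability. ∎

### 4.3. Case 3: weak non-Kerr coefficients of any ratio

For $b\ne c$ the conserved energy of Case 2 is lost. Unstable eigenvalues could then emerge from the continuous spectrum, from its thresholds, or from multiple imaginary eigenvalues. The next lemma, proved in Appendix B, excludes these mechanisms near the Kerr problem.

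**Lemma 2.** *Let $b=c=0$ and $1/\sqrt2\le\omega<1$. Let $\operatorname{Re}\lambda\ge0$ and $\operatorname{Im}\lambda\ge0$, and define $k_\pm$ by continuity from $\operatorname{Re}\lambda>0$. Suppose that $P(\lambda)z=0$ has a nonzero bounded solution with*

$$
w_\pm'+\operatorname{sgn}(y)\,k_\pm w_\pm\to0\qquad(|y|\to\infty). \tag{11}
$$

*Then either $\lambda=0$, or $\lambda=i\nu$ is an algebraically simple eigenvalue with $0<\nu<1-\omega$. In addition, if $\omega^2=1/2$, then $\delta$ vanishes at zero to order exactly six.*

**Theorem 3.** *For every $\omega_0<1$ there is $\varepsilon_0>0$ with the following property. If $g>0$, $|\omega|\le\omega_0$ and $(|b|+|c|)C\le\varepsilon_0g$, then the solitary wave is spectrally stable if and only if $\det\mathcal M\le0$.*

*Proof.* Necessity follows from Theorem 1. For sufficiency, rescale $u$ so that $g=1$. Both $P$ and $\mathcal M$ depend only on $(\omega,bC,bS,cC,cS)$.

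Suppose that there are waves with $\varepsilon_n=(|b_n|+|c_n|)C_n\to0$, with $\det\mathcal M_n\le0$, and with eigenvalues $\lambda_n$ of positive real part. Pass to a subsequence with $\omega_n\to\omega$. Equation (10) gives $\omega^2\ge1/2$. By symmetry, we may assume $\omega>0$ and $\operatorname{Im}\lambda_n\ge0$.

*The eigenvalues are bounded.* The eigenfunctions satisfy $-w_\pm''+k_\pm^2w_\pm=F_\pm$. For a fixed $m_0>0$,

$$
|F|\lesssim e^{-m_0|y|}\big(|w|+\varepsilon_n(|\lambda_n||w|+|w'|)\big).
$$

The Green function $e^{-k|y|}/(2k)$ gives $|k_\pm|\,\|w_\pm\|_\infty+\|w_\pm'\|_\infty\le\|F_\pm\|_1$. For large $|\lambda_n|$ we have $|k_\pm|\ge|\lambda_n|/2$, and hence $1\lesssim|\lambda_n|^{-1}+\varepsilon_n$. We may therefore assume $\lambda_n\to\lambda$.

*The limit satisfies Eq. (11).* Normalize $\|w\|_\infty+\|w'\|_\infty=1$. For $y>0$,

$$
w_\pm'+k_\pm w_\pm=\int_y^\infty e^{-k_\pm(y'-y)}F_\pm(y')\,dy'=O(e^{-m_0y})
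$$

uniformly in $n$. Since $\operatorname{Re}k_\pm\geq0$, it follows that $|w(y)|+|w'(y)|\lesssim|w(Y)|+e^{-m_0Y}$ for $y\ge Y>0$. The same argument applies for $y<0$. A subsequence thus converges in $C^1_{\rm loc}$ to a nonzero bounded solution of the Kerr problem satisfying Eq. (11).

*Each limit allowed by Lemma 2 is impossible.* Near a simple eigenvalue $i\nu$, the perturbed problem has exactly one eigenvalue. The symmetry $\lambda\mapsto-\bar\lambda$ makes it imaginary.

If $\lambda=0$ and $\omega^2>1/2$, the limit of $\delta_n$ has a zero of order exactly four. By Eq. (8), all four nearby zeros of $\delta_n$ remain at the origin.

Finally, let $\lambda=0$ and $\omega^2=1/2$. Write $\delta(\lambda)=\lambda^4\delta_*(\lambda^2)$. For the limit wave, $\delta_*$ has a simple zero at $0$. For nearby waves it has a single nearby zero, which is real.

The slope of $\delta_*$ there is negative. Otherwise, Kerr waves with $\omega^2$ slightly above $1/2$, for which $\delta_*(0)<0$, would have a positive eigenvalue. This would contradict Theorem 2 and Lemma 1. The condition $\det\mathcal M_n\le0$ therefore places the zero at $\lambda^2\le0$, which is again a contradiction. ∎

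The boundary in Theorem 3 is exact, rather than an expansion in $b$ and $c$. For the bright solitons of [4], it is the zero set of Eq. (10).

### 4.4. Case 4: $3a_3+2a_4=0$ with dominant self steepening

The smallness assumption in Theorem 3 cannot be removed.

**Theorem 4.** *Let $c=0$. Consider a sequence of solitary waves along which*

$$
\omega\to\omega_*,\quad 0<|\omega_*|<1,\qquad v\operatorname{sgn}(b\omega)\to\tilde v\in\big(-\tfrac{\sqrt3}2,1\big),\qquad |b|/G_3\to\infty .
$$

*Then $\det\mathcal M<0$ eventually, but the number of eigenvalues with positive real part, counted with multiplicity, tends to infinity.*

The sign follows from Eq. (10). The eigenvalue count is proved in Appendix C.

Theorem 4 applies to every fixed hyperbolic equation with a focusing Kerr term ($g>0$) and $a_4=-3a_3/2\ne0$. The existence region is then $G_3>0$, and its edge $bS\omega=g$ has $\tilde v>0$. Every point of this edge with $0<|\omega|<1$ thus has a neighborhood in which all solitons are orbitally unstable. In the notation of [4], the edge is $a_3\sigma=a_2$.

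Table 1 collects the four cases.

| Case | Coefficients | Index | Conclusion |
|---|---|---|---|
| 1 | arbitrary | $\det\mathcal M>0$ | orbitally unstable |
| 2 | $a_3+a_4=0$ | $\det\mathcal M<0$ | orbitally stable |
| 3 | weak SS and SFS, any ratio | $\det\mathcal M\le0$ | spectrally stable |
| 4 | $3a_3+2a_4=0$, limit of Theorem 4 | $\det\mathcal M<0$ | arbitrarily many unstable eigenvalues |

*Table 1. Stability of solitary waves for $a_1a_5<0$.*

## 5. Perturbed initial conditions in the elliptic regime

The representative parameter sets of [4] have $a_1a_5>0$. The robustness test there perturbs $\psi$ and leaves $\psi_x$ unchanged. At the level of the differential equation, no bounded traveling wave is robust under all small perturbations of this kind.

**Theorem 5.** *Let $a_1a_5>0$, and let $\psi_0$ be any bounded traveling wave. For every integer $j\ge1$ and all $\varepsilon,B>0$, there are $X_*\in(0,\varepsilon)$ and a solution $\psi_0+w$ of Eq. (1) on $0\le X\le X_*$, with $w\in C([0,X_*];H^{j+1})\cap C^1([0,X_*];H^j)$, such that*

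$$
\|w(0,\cdot)\|_{H^{j+1}}<\varepsilon,\qquad w_X(0,\cdot)=0,\qquad \sup_T|w(X_*,T)|>B .
$$

*Proof.* The perturbation satisfies $w_{XX}+w_{TT}=F(w)$, with $F(0)=0$. Here $F$ is polynomial in $w,\bar w$ and affine in their first derivatives. Its coefficients have bounded derivatives of all orders.

For $\Lambda\ge1$, define

$$
|f|_j=\|f(\cdot/\Lambda)\|_{H^j},\qquad N(w)=|w|_{j+1}+\Lambda^{-1}|w_X|_j,\qquad \|w\|_*=\sup_{0\le X\le X_*}e^{\Lambda(X_*-X)}N(w).
$$

Since $H^j$ is an algebra, $|F(w)-F(\tilde w)|_j\le K\Lambda N(w-\tilde w)$ on any fixed ball of $N$. The constant $K$ is independent of $\Lambda$.

Take the Fourier transform in $T$, and invert $\partial_X^2-\xi^2$ on $[0,X_*]$ by the operator $\mathcal G$ with kernel

$$
\Gamma(X,X')=\begin{cases}\mathbf 1_{X'<X}\,\dfrac{\sinh\xi(X-X')}{\xi},&|\xi|\le\Lambda,\\[8pt] -\dfrac{e^{-|\xi||X-X'|}+e^{-|\xi|(X+X')}}{2|\xi|},&|\xi|>\Lambda .\end{cases}
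$$

In both cases $\Gamma_X=0$ at $X=0$. Both $\max(\Lambda,|\xi|)|\Gamma|$ and $|\Gamma_X|$ are at most $e^{\Lambda(X-X')}$. Consequently,

$$
\|\mathcal GF(w)-\mathcal GF(\tilde w)\|_*\le3KX_*\|w-\tilde w\|_* .
$$

Choose a Schwartz function $\phi$ with $\operatorname{supp}\hat\phi\subset[1,2]$ and $|\phi(0)|>B+1$. Define the harmonic function $w_0$ by

$$
\hat w_0=\Lambda^{-1}\hat\phi(\xi/\Lambda)\,\frac{\cosh\xi X}{\cosh\xi X_*}.
$$

Then $w_0(X_*,T)=\phi(\Lambda T)$, and $\|w_0\|_*\le B_0$ for some $B_0\geq1$ independent of $\Lambda$ and $X_*$. Take $K$ for the ball of radius $2B_0$, and fix $X_*<\varepsilon$ with $6KB_0X_*\le1$.

The map $w\mapsto w_0+\mathcal GF(w)$ is a contraction of $\{\|w\|_*\le2B_0\}$. Its fixed point satisfies $\|w-w_0\|_*\le1$, so $|w(X_*,0)|>B$. Finally, $\|w(0)\|_{H^{j+1}}\le2B_0\Lambda^{j+1}e^{-\Lambda X_*}$, which is below $\varepsilon$ for large $\Lambda$. ∎

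A fixed grid removes the high frequencies responsible for this growth. Theorem 5 is therefore consistent with short computations on such a grid, but it shows that they do not establish stability for Eq. (1).

## 6. Conclusion

The robustness of traveling waves of the extended NLH equation depends first on the sign of $a_1a_5$. In the elliptic regime, every bounded traveling wave is unstable as a solution of the initial value problem. In the hyperbolic regime, the index defined by Eq. (7) detects instability of solitary waves for all SS and SFS coefficients. It gives the orbital stability threshold when $a_3+a_4=0$, and the spectral stability threshold for weak coefficients of any ratio. It misses the instability produced by dominant SS.

Some questions remain open. The constant $\varepsilon_0$ in Theorem 3 is not explicit, and we have not shown that it is uniform as $|\omega|\to1$. The transition between Cases 3 and 4 is not located. Nonlinear stability for $a_3+a_4\ne0$ is not proved, and the degenerate waves with $\det\mathcal M=0$ are not covered by Theorem 2. Dark and periodic waves in the hyperbolic regime also require a separate analysis.

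## Appendix A. Proof of Lemma 1

In the frame that moves and rotates with the wave, a perturbation $\mathbf w\in H^1\times L^2$ satisfies $\mathbf w_X=\mathcal A\mathbf w+O(\|\mathbf w\|^2)$ in the mild sense. The operator $\mathcal A$ is a bounded perturbation of the generator of an isometric group. By Eq. (6), the growth bound $\gamma_0$ of $e^{X\mathcal A}$ is positive. In particular, $\|e^{X\mathcal A}\|\lesssim e^{3\gamma_0X/2}$ for $X\ge0$.

The operator $e^{\mathcal A}$ has an approximate eigenvalue $\mu_0$ with $|\mu_0|=e^{\gamma_0}$. It fixes the tangent plane $\mathcal T_0$ of the orbit pointwise. Since $\mu_0\neq1$, sufficiently accurate unit approximate eigenvectors stay a fixed distance away from the complexification of $\mathcal T_0$.

Given $n$, take such a vector accurate enough for $n$ iterations. Its real or imaginary part $\mathbf a$ satisfies

$$
\|e^{X\mathcal A}\mathbf a\|\lesssim e^{\gamma_0X}\quad(0\le X\le n),\qquad \operatorname{dist}(e^{n\mathcal A}\mathbf a,\mathcal T_0)\ge c_0e^{\gamma_0n},
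$$

with constants independent of $n$.

Let $\mathbf w(0)=\theta e^{-\gamma_0n}\mathbf a$. For small $\theta$, independent of $n$, Duhamel's formula and a continuity argument give

$$
\|\mathbf w(X)-e^{X\mathcal A}\mathbf w(0)\|\lesssim\theta^2e^{2\gamma_0(X-n)},\qquad 0\le X\le n .
$$

The orbit is a smooth embedded surface. At $X=n$, the distance to it is therefore at least $c_0\theta-O(\theta^2)$. Fixing $\theta$ small and letting $n\to\infty$ proves instability. ∎

## Appendix B. Proof of Lemma 2

For $\omega^2>1/2$, Theorem 2 and Lemma 1 exclude $\operatorname{Re}\lambda>0$. The same holds for $\omega^2=1/2$, because an unstable eigenvalue would persist under small changes of $\omega$.

Let $\lambda=i\nu$ with $\nu>0$. Rescale $y$ by $m$, and put $s=\operatorname{sech}^2y$. The equation becomes

$$
-w''+\begin{pmatrix}\theta_+&0\\0&\theta_-\end{pmatrix}w=s\,\mathsf Vw,\qquad \mathsf V=\begin{pmatrix}4&2\\2&4\end{pmatrix},\qquad \theta_\pm=\frac{1-(\nu\pm\omega)^2}{m^2}. \tag{B1}
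$$

### B.1. The range $\nu>1-\omega$

The flux $\operatorname{Im}(\bar w\cdot w')$ is constant, and $\operatorname{Im}k_\pm\ge0$. By Eq. (11), the flux is nonpositive at $+\infty$ and nonnegative at $-\infty$, so it vanishes. Each component with $\theta_\pm<0$ thus tends to zero at both ends. For $\nu>1+\omega$ this applies to both components, which forces $w=0$.

Otherwise $\theta_+<0\le\theta_-=\mu^2$, with $\mu\geq0$. Put $t=\tanh y$ and $w=(1-t^2)^{\mu/2}\Upsilon(t)$. Then

$$
(1-t^2)\Upsilon''-2(\mu+1)t\Upsilon'-\mu(\mu+1)\Upsilon+\mathsf V\Upsilon=\frac{\theta_+-\theta_-}{1-t^2}\begin{pmatrix}\Upsilon_+\\0\end{pmatrix}. \tag{B2}
$$

The only singular points are $\pm1$ and $\infty$, and all are regular. At $t=\pm1$, the exponents of $w$ are $\pm\mu/2$ and the imaginary numbers $\pm\sqrt{\theta_+}/2$. By Frobenius theory [19], a bounded solution with $w_+\to0$ is a multiple of the logarithm-free solution with exponent $\mu/2$. Hence $\Upsilon$ is holomorphic at both points. It is then entire with polynomial growth, so it is a polynomial of some degree $n$.

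The leading term of Eq. (B2) shows that $(n+\mu)(n+\mu+1)$ is an eigenvalue of $\mathsf V$, namely $2$ or $6$. Thus $n+\mu\le2$.

On the other hand, Eq. (B2) gives $\Upsilon_+(\pm1)=0$. Also $\Upsilon_+\not\equiv0$, since otherwise the first row would give $\Upsilon_-\equiv0$. Thus $n=2$ and $\mu=0$, and we may normalize $w_+=s$.

Using $s''=4s-6s^2$, the first row of Eq. (B1) gives $w_-=s+(\theta_+-4)/2$. The second row then gives $\theta_+=2$. This contradicts $\theta_+<0$.

### B.2. The range $0<\nu\le1-\omega$

Here $\theta_+\ge0$, $\theta_->0$ and $\theta_++\theta_-=2-2\nu^2/m^2<2$. Let $\mathfrak q$ be the quadratic form of Eq. (B1), and let $\mathfrak q_0\le\mathfrak q$ be the form with $\theta_\pm=0$. Bounded test functions with square integrable derivative are admissible whenever the form is finite, as a cutoff shows.

Diagonalizing $\mathsf V$ splits $\mathfrak q_0$ into the forms of $-\partial_y^2-6s$ and $-\partial_y^2-2s$. It therefore has exactly two negative directions among even functions and one among odd functions. Every nonzero solution under consideration lies in the null space of $\mathfrak q$ and has $w_-\not\equiv0$, so it satisfies $\mathfrak q_0(w)<0$. In each parity class, the number of independent solutions plus the number of negative directions of $\mathfrak q$ is thus at most that of $\mathfrak q_0$.

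For $f=\operatorname{sech}y\tanh y$,

$$
\mathfrak q(f,f)=(\theta_++\theta_--2)\|f\|^2<0,\qquad \mathfrak q(s,s)=\tfrac43(\theta_++\theta_--8)<0 ,
$$

where the arguments are the two components of $w$. There is consequently no odd solution, and at most one independent even solution.

At the threshold $\theta_+=0$, the matrix of $\mathfrak q$ on the even functions $(1,0)$ and $(s,s)$ is

$$
\begin{pmatrix}-8&-8\\-8&\tfrac43(\theta_--8)\end{pmatrix}.
$$

It is negative definite because $\theta_-<2$. Hence there is no solution at $\nu=1-\omega$.

### B.3. Multiplicities

Return to the original variable $y$, and put $E=-\lambda^2$ and $L_-=A^*A\ge0$. For $E\in[0,m^2)$, the operator $L-E$ is invertible on even functions. Eliminating $p$ in the even sector gives

$$
\mathcal T(E)q=0,\qquad \mathcal T(E)=L_--E-4\omega^2E(L-E)^{-1}.
$$

For $E>0$, the derivative of $\mathcal T(E)/E$ is $-L_-/E^2-4\omega^2(L-E)^{-2}$, which is strictly negative. The eigenvalues allowed in B.2 are therefore algebraically simple.

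At $E=0$, the kernel of $\mathcal T$ is spanned by $r$. The Schur complement on this kernel is

$$
-E\,\mathcal M_{11}-E^2\big(4\omega^2\|L^{-1}r\|^2+\langle f_\perp,L_-^{-1}f_\perp\rangle\big)+O(E^3),
$$

where $f_\perp$ is the part of $4\omega^2L^{-1}r$ orthogonal to $r$. The coefficient of $E^2$ is nonzero, and $\mathcal M_{11}=0$ at $\omega^2=1/2$. The even sector then contributes order four in $\lambda$. The odd sector contributes order two, because $\mathcal M_{22}>0$. The total is six. ∎

## Appendix C. Proof of Theorem 4

### C.1. Asymptotics of the determinant

Rescale $y$ and $\lambda$ by $m$, and put $s=\operatorname{sech}^2y$, $L_+=-\partial_y^2+1-6s$ and $L_-=-\partial_y^2+1-2s$. For $c=0$, the second row of Eq. (5) expresses $p$ in terms of $q$. Eliminating $p$, which preserves multiplicities for $\lambda\neq0$, gives

$$
(\lambda^2+L_+)(\lambda^2+L_-)q+\frac{4\omega^2}{m^2}\lambda^2q+4\omega\epsilon C\lambda\,s\,(A-v\lambda)q=0 . \tag{C1}
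$$

Set $\hbar^{-2}=4|\omega\epsilon|C$ and $\lambda=z/\hbar$, so that $\hbar\to0$. Reflect $y$ if $\omega\epsilon<0$. Multiply Eq. (C1) by $\hbar^4$, and compose on the right with the inverse of its constant coefficient part. That part has symbol

$$
(z^2+\hbar^2+\xi^2)^2+4\omega^2\hbar^2z^2/m^2,
$$

where $\xi$ corresponds to $-i\hbar\partial_y$. The symbol does not vanish for $\operatorname{Re}z>0$. We obtain an operator $I+K$ with

$$
K=s\,a(-i\hbar\partial_y)+K_1,\qquad a(\xi)=\frac{z(i\xi-\tilde vz)}{(z^2+\xi^2)^2}.
$$

The remainder $K_1$ is a finite sum of products of a bounded, exponentially decaying function of $y$ and a multiplier of size $o(1)(1+\xi^2)^{-1}$. Locally uniformly in $\operatorname{Re}z>0$, we therefore have $\|K_1\|=o(1)$, $\|K_1\|_{HS}=o(\hbar^{-1/2})$ and $\|K\|_{HS}=O(\hbar^{-1/2})$.

The zeros of $D_\hbar(z)=\det_2(I+K)$ in this half-plane correspond to the unstable eigenvalues. The bound $|\det_2(I+K)|\le\exp(\|K\|_{HS}^2/2)$ [18] shows that $\hbar\log|D_\hbar|$ is locally uniformly bounded above.

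For real $z\ge2$ and small $\hbar$, we have $\|K\|\le1/2$, so

$$
\log D_\hbar=\sum_{n\ge2}\frac{(-1)^{n+1}}n\operatorname{tr}K^n,\qquad |\hbar\operatorname{tr}K^n|\lesssim2^{-n}.
$$

The kernel of $s\,a(-i\hbar\partial_y)$ is $s(y)\hbar^{-1}\check a((y-y')/\hbar)$, with $\check a$ bounded and integrable. Dominated convergence gives

$$
\hbar\operatorname{tr}K^n\to\frac{\mu_n}{2\pi}\int a^n\,d\xi,\qquad \mu_n=\int s^n\,dy=\mathrm B(n,\tfrac12),
$$

where $\mathrm B$ is the beta function. Consequently,

$$
\hbar\log D_\hbar(z)\to z\Psi(z^{-2}),\qquad \Psi(\zeta)=\sum_{n\ge2}\mu_n\Sigma_n\zeta^n . \tag{C2}
$$

The numbers $\Sigma_n$ are the Taylor coefficients at zero of

$$
\Sigma(\zeta)=2+\frac1{2\pi}\int\log\Big(1+\zeta\frac{i\xi-\tilde v}{(1+\xi^2)^2}\Big)d\xi .
$$

### C.2. Failure of analytic continuation

Suppose that the number of zeros of $D_\hbar$ stays bounded along a subsequence. We may assume that this number is constant and that the zeros $z_j$ converge, possibly to the imaginary axis or to infinity. Put $B_\hbar=\prod_j(z-z_j)/(z+\bar z_j)$.

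Away from the limit points, $\hbar\log|B_\hbar|\to0$ locally uniformly. By the maximum principle, $\hbar\log|D_\hbar/B_\hbar|$ is locally uniformly bounded above on the whole half-plane.

Choose the sign and the branch so that the holomorphic function $\hbar\log(\pm D_\hbar/B_\hbar)$ is real on the real axis. By Eq. (C2), these functions converge on a real interval, so they form a normal family. Their limit continues $z\Psi(z^{-2})$ to $\operatorname{Re}z>0$.

Thus $\Psi$ is holomorphic on the union of $\mathbb C\setminus(-\infty,0]$ and a disc about zero. This domain is star-shaped. Since $\mathrm B(n,\frac12)\mathrm B(n+\frac12,\frac12)=\pi/n$,

$$
\sum_{n\ge2}\Sigma_n\zeta^n=\frac1\pi\int_0^1\frac{\zeta x\,\Psi'(\zeta x)}{\sqrt{x(1-x)}}\,dx .
$$

Hence $\Sigma$ is holomorphic on the same domain.

We now identify $\Sigma$. Factor the numerator of the logarithm, with $x=i\xi$, and integrate each factor. This shows that, for small $\zeta$, $\Sigma$ is the sum of the two roots near $1$ of

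$$
x^4-2x^2+\zeta x+1-\tilde v\zeta=0 .
$$

The resolvent cubic of this quartic gives

$$
Y^3-4Y^2+4\tilde v\zeta Y-\zeta^2=0,\qquad Y=\Sigma^2,\qquad Y(0)=4 . \tag{C3}
$$

This curve is parametrized by

$$
Y=t^2+4-4\tilde v^2,\qquad \zeta=(t+2\tilde v)Y,
$$

and our branch passes through $t=-2\tilde v$.

The derivative $d\zeta/dt=3t^2+4\tilde vt+4-4\tilde v^2$ is positive for all real $t$ if $|\tilde v|<\sqrt3/2$. If $\tilde v\ge0$, it is at least $4$ for $t\le-2\tilde v$. In either case the branch continues analytically along the whole negative $\zeta$-axis, with $Y>0$. Therefore $\Sigma$ is entire.

Equation (C3) gives $Y=O(|\zeta|^{2/3})$, so Liouville's theorem makes $Y$ constant. No constant satisfies Eq. (C3). The number of zeros of $D_\hbar$ must therefore tend to infinity. ∎
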